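\documentclass[fleqn]{amsart}

\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{coordinates}{Coordinates}
\theoremstyle{remark}
\newtheorem{remark}{\textsc{Remark}}
\numberwithin{equation}{section}

\let\kappa=\varkappa
\let\phi=\varphi
\newcommand{\ldb}{[\![}
\newcommand{\rdb}{]\!]}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ev}{\mathbf{E}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\res}{res}
\allowdisplaybreaks[4]

\begin{document}

\title[Breaking soliton equation: complete classification]{The
  Calogero--Bogoyavlenskii--Schiff equation: all local symmetries and all
  formal recursion operators}
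\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We find all local symmetries, of any order, and all formal recursion
  operators of the nonlinear equations
  $u_{xt}=au_xu_{xy}+bu_yu_{xx}-u_{xxxy}$. Higher symmetries and non-constant
  recursion operators exist only for $a=2b$, i.e., for the
  Calogero--Bogoyavlenskii--Schiff equation. In this case we also describe the
  Lie algebra structure and all local conservation laws, and prove that any two
  formal recursion operators commute and have zero Nijenhuis bracket.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the family of 3D equations
\begin{equation}\label{eq:main}
  u_{xt}=a\,u_xu_{xy}+b\,u_yu_{xx}-u_{xxxy},\qquad (a,b)\neq(0,0),
\end{equation}
with real constants $a$, $b$. For $a=2b$ it is the
Calogero--Bogoyavlenskii--Schiff breaking soliton equation (\textsc{CBS}),
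\cite{Bog,Schiff}; in this case we always rescale $u$ so that $a=4$, $b=2$.
According to~\cite{CM}, it is the only member of the family that passes the
Painlev\'e test. Infinite families of symmetries of \textsc{CBS} were
constructed in~\cite{LZ,LR}. The work closest to ours is that of
Krasil'shchik and Morozov~\cite{KM}. They found two one-parameter families of
recursion operators, $\mathcal{R}_\mu$ and $\mathcal{Q}_\lambda$, and showed
that the first one generates higher local symmetries depending on an arbitrary
function of~$t$. They proved that $\ldb\mathcal{R}_\mu,\mathcal{R}_{\mu'}\rdb=0$
and that a $t$-independent sub-hierarchy of symmetries is commutative. To our
knowledge, it has not been established which other symmetries and recursion
operators exist, either for \textsc{CBS} or for the rest of the family.

We answer this question with no restriction on the order and no assumption of
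polynomiality. The results are as follows.
\begin{enumerate}
\item The algebra of local symmetries of \textsc{CBS} is
  $(\mathfrak{gl}_2\ltimes\mathbb{R}^2)\ltimes\mathfrak{h}$, where
  $\mathfrak{h}$ is an explicit Abelian ideal parametrized by finite sequences
  of functions of~$t$. For $a\neq2b$, every local symmetry is a point one
  (Theorem~\ref{thm:sym} and Proposition~\ref{prop:lie}).
\item The local conservation laws of \textsc{CBS} correspond to an explicit
  subalgebra of codimension one (Proposition~\ref{prop:cl}).
\item The formal recursion operators of \textsc{CBS} form an explicit
  commutative algebra, which contains both families of~\cite{KM}. For $a\neq2b$
  they are constants (Theorem~\ref{thm:ro}).
\item The Nijenhuis bracket of any two elements of this algebra is zero
  (Theorem~\ref{thm:nij}).
\end{enumerate}
As regards symmetries, the new statement is completeness; we do not claim the
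symmetries themselves as new.

We adapt two known tools: the residues of formal symmetries~\cite{MSS} and the
symbolic representation~\cite{GD,MN,Wang}. The main step is
Proposition~\ref{prop:key}. It bounds the order in~$y$ and~$t$ both for
symmetries and for recursion operators, and it singles out the case $a=2b$.

\section{Preliminaries and notation}

Our terminology is that of~\cite{KVV}. Let $\cE$ be the infinite prolongation
of~\eqref{eq:main}. We write $D=D_x$, $v=u_x$, and $u_i=D^i(u)$. The subscripts
$x$, $y$, $t$ denote total derivatives; these act on operators
coefficient-wise. Put
\[
  K=-D^3+avD+bv_x,\qquad F=v_t-K(u_y),
\]
so that $\cE=\{F=0\}$. The linearization of $F$ on $\cE$ is
\[
  \ell=DD_t-KD_y-bu_yD^2-av_yD .
\]
A (local) symmetry is a function $\phi$ on $\cE$ such that $\ell(\phi)=0$. The
corresponding evolutionary field is $\Ev_\phi$, and the Jacobi bracket is
$\{\phi,\psi\}=\Ev_\phi(\psi)-\Ev_\psi(\phi)$.

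\begin{coordinates}
  If $a\neq b$, we take $x$, $y$, $t$, $u_{x^iy^j}$, and $u_{y^jt^k}$, $k\geq1$,
  as internal coordinates, and let $\cZ$ be the algebra of functions of $y$,
  $t$. If $a=b$, then $F=D(I)$ with $I=u_t-avu_y+u_{xxy}$. In this case we
  replace $u_{y^jt^k}$ by $I_{y^jt^{k-1}}$, and let $\cZ$ be the algebra of
  functions of $y$, $t$, and all $I_{y^jt^k}$. In both cases an element of $\cZ$
  annihilated by $D_y$ is a function of~$t$, and one annihilated by $D_y$ and
  $D_t$ is a constant.

  We work on $\cE$, or on any product of intervals in these coordinates. The
  algebra of smooth functions of finitely many coordinates is denoted by $\cF$.
  Its subalgebra $\cF_0$ consists of functions of $x$, the $u_i$, and the
  arguments of~$\cZ$. We write $f\equiv g$ when $f-g\in D(\cF)$. The
  \emph{weights} of $u_i$, $D$, $x$, and elements of $\cZ$ are $i+1$, $1$, $-1$,
  and $0$, respectively.
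\end{coordinates}

Let $\Psi=\cF((D^{-1}))$ be the ring of formal pseudodifferential operators.
For $X\in\Psi$, $X_+$ is the differential part and $\res X$ is the coefficient
of $D^{-1}$. Recall that $\res[X,Y]\equiv0$, see~\cite{Adler}. Let
$\cP=\Psi((D_y^{-1}))$ be the ring of series $\sum_{j\leq n}P_jD_y^j$,
$P_j\in\Psi$. By $\deg$ we always mean the degree in $D_y$. We have
\begin{gather*}
  \ell=D\circ(D_t-\cL),\qquad \cL=RD_y+B,\qquad
  B=D^{-1}\circ(bu_yD^2+av_yD),\\
  R=D^{-1}\circ K=-D^2+av+(b-a)D^{-1}\circ v_x .
\end{gather*}
Define a derivation $\nabla$ of $\cP$ by $\nabla(P)=P_t-[\cL,P]$. A
\emph{formal recursion operator} is an element $P\in\cP$ with $\nabla(P)=0$,
i.e., one that commutes with $D_t-\cL$. There is no need to include $D_t$ in
$P$, because it equals $\cL$ modulo $\ell$. For
$P=XD_y^n+YD_y^{n-1}+\dots$ one has
\begin{equation}\label{eq:top}
  \nabla(P)=-[R,X]D_y^{n+1}
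  +\bigl(X_t-RX_y-[B,X]+nXR_y-[R,Y]\bigr)D_y^n+\dots
\end{equation}

An operator whose coefficients are polynomials in the $u_i$ splits into parts
homogeneous in~$u$. The linear part is encoded by its \emph{symbol}:
$u_iD^j\mapsto p^i\xi^j$, rational functions being expanded at $\xi=\infty$. The
linear part of $R$ has the symbol
\[
  r(p,\xi)=\frac{p\,(a\xi+bp)}{p+\xi}.
\]
If $M$ has the $u$-independent part $f(D)$ with coefficients in $\cZ$, and its
linear part has the symbol $Q(p,\xi)$, then the linear part of $[R,M]$ has the
symbol
\begin{equation}\label{eq:symb}
  r(p,\xi)\bigl(f(\xi)-f(p+\xi)\bigr)-p\,(p+2\xi)\,Q(p,\xi).
\end{equation}

\section{The breaking soliton equations and their linearization}

For $f\in\cF$, let $\hat f\in\Psi[D_y]$ be the remainder of the linearization
of $f$ after right division by $D_t-\cL$. It does not depend on the extension
of $f$ off $\cE$. The map $f\mapsto\hat f$ obeys the chain rule, and
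\[
  \hat u=1,\qquad \widehat{Df}=D\circ\hat f,\qquad
  \widehat{D_yf}=D_y\circ\hat f,\qquad
  \widehat{D_tf}=(\hat f)_t+\hat f\circ\cL .
\]
Applying these rules to $\ell(\phi)$, we get, for any $\phi\in\cF$,
\begin{equation}\label{eq:lin}
  \widehat{\ell(\phi)}=D\circ\bigl(\nabla(\hat\phi)-\cL'[\phi]\bigr).
\end{equation}
Here the prime denotes the variation of coefficients along $\phi$:
\[
  R'[\phi]=D^{-1}\circ(a\phi_xD+b\phi_{xx}),\qquad
  \cL'[\phi]=R'[\phi]D_y+D^{-1}\circ(b\phi_yD^2+a\phi_{xy}D).
\]

\begin{lemma}\label{lem:hat}
  Let $f\in\cF$.
  \begin{enumerate}
  \item If $\deg\hat f\leq0$, then $f\in\cF_0$ and
    $\hat f=\sum_i(\partial f/\partial u_i)D^i$. Moreover, $\ker D=\cZ$.
  \item If $\deg\hat f\leq1$, then the coefficient of $D_y$ in $\hat f$ is
    $M+cR$, where $M$ is a differential operator in $D$ and $c\in\cF$. For
    $a=b$ one can take $c=0$. For $a\neq b$, $f$ depends only on $x$, $y$, $t$,
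    $u_{x^i}$, $u_{x^iy}$, $u_t$, and $c=\partial f/\partial u_t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $a=b$, then $\hat I=0$, so
  $\hat f=\sum(\partial f/\partial u_{x^iy^j})D^iD_y^j$, and the statements on
  $f$ follow.

  Let $a\neq b$. Assign level $j$ to $u_{x^iy^j}$ and level $j+k$ to
  $u_{y^jt^k}$. Suppose that $f$ depends on coordinates of level at most
  $n\geq1$. Then $\deg\hat f\leq n$ and the coefficient of $D_y^n$ is
  \begin{equation}\label{eq:level}
    \sum_i\frac{\partial f}{\partial u_{x^iy^n}}D^i
    +\sum_{k=1}^n\frac{\partial f}{\partial u_{y^{n-k}t^k}}R^k .
  \end{equation}
  It suffices to show that~\eqref{eq:level} vanishes only if all the partial
  derivatives in it do.

  The linear part of $R^k$ has the symbol
  $(-1)^{k-1}r\sum_{i=0}^{k-1}(p+\xi)^{2i}\xi^{2(k-1-i)}$, which equals
  $(-1)^{k-1}(b-a)p^{2k}/(p+\xi)$ up to a polynomial. So for $j\geq1$ the
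  coefficient of $D^{-j}$ in $R^k$ is $(-1)^{k+j}(b-a)u_{2k+j-1}$ plus terms of
  higher degree in $u$. The determinant $\det(u_{2k+j-1})_{k,j=1}^n$ is a
  nonzero polynomial, by induction on $n$, since $u_{3n-1}$ occurs only in the
  corner. Thus the matrix formed by the coefficients of $D^{-1},\dots,D^{-n}$ in
  $R,\dots,R^n$ is invertible on a dense set. If~\eqref{eq:level} is zero, the
  coefficients of the second sum vanish by continuity, and then so do those of
  the first.

  Finally, for any $a$ and $b$, $Df=0$ implies $\hat f=0$. Hence $f\in\cF_0$
  does not depend on the $u_i$, and therefore not on $x$ either.
\end{proof}

Below, $\delta/\delta u$ and $\delta/\delta v$ are variational derivatives with
respect to the single independent variable $x$.

\begin{lemma}\label{lem:exact}
  If $g,\rho\in\cF_0$ and $gu_y+\rho\equiv0$, then $g\in\cZ\cdot v_x$ and
  $\delta\rho/\delta u=0$.
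\end{lemma}

\begin{proof}
  Let $gu_y+\rho=D\sigma$. Then $\deg\hat\sigma\leq1$, and the coefficient of
  $D_y$ in $\hat\sigma$ is $D^{-1}\circ g=M+cR$. Comparing the coefficients of
  $D^{-1}$ and $D^{-2}$, we get $g=(b-a)cv_x$ and $g_x=(b-a)cv_{xx}$. So we may
  assume that $c\in\cZ$. Then $gu_y\equiv cK(u_y)=D(cu_t)$, and so
  $\rho=D\sigma_0$ for some $\sigma_0\in\cF$. Since
  $\hat\sigma_0=D^{-1}\circ\hat\rho$, Lemma~\ref{lem:hat} gives
  $\sigma_0\in\cF_0$. Hence $\delta\rho/\delta u=0$.
\end{proof}

Let $S=D+O(D^{-1})$ be the square root of $-R$. It is homogeneous of weight~$1$,
and its coefficients are differential polynomials in $v$. The next statement is
Schur's classical argument.

\begin{lemma}\label{lem:schur}
  Let $X\in\Psi$. If $[R,X]=0$, then $X=\sum_{i\leq N}c_iS^i$ with $c_i\in\cZ$.
  If $[R,X]$ has order at most $0$, then $X_+=(\sum_{i=0}^Nc_iS^i)_+$ with
  $c_i\in\cZ$.
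\end{lemma}

\begin{proof}
  One has $[R,cD^N+\cdots]=-2c_xD^{N+1}+\cdots$. If $c_x=0$, then $c\in\cZ$; we
  subtract $cS^N$ and repeat.
\end{proof}

Put $\rho_l=\res S^l$. Let $G_l=l^{-1}\delta\rho_l/\delta v$ for $l>0$ and
$G_l=0$ for $l\leq0$. Then $G_l$ has weight $l-1$, and
$\delta\rho_l/\delta u=-l\,DG_l$. If $\partial$ is a derivation commuting with
$D$, then
\begin{equation}\label{eq:trace}
  \res\bigl(S^j\partial(S^i)\bigr)\equiv i\res\bigl(S^{i+j-1}\partial(S)\bigr)
  \equiv i\,G_{i+j}\,\partial(v),\qquad i,j\in\mathbb{Z}.
\end{equation}
The first step is the cyclic property of the residue. The second follows for
$i+j>0$ by applying $\partial$ to $\rho_{i+j}$. For $i+j\leq0$ it holds because
$S^{i+j-1}\partial(S)$ has order at most $-2$.

We need only a few terms of the $G_l$. For constant $v$ one has
$S^l=(D^2-av)^{l/2}$, so $\rho_{2j-1}=\binom{j-1/2}{j}(-av)^j+\cdots$. Thus
\begin{equation}\label{eq:G}
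  G_1=-\tfrac12a,\quad G_3=\tfrac14a^2v,\quad
  G_5=-\tfrac3{16}a^3v^2+\cdots,\quad G_7=\tfrac5{32}a^4v^3+\cdots,
\end{equation}
where each omitted monomial contains at least two differentiations of $v$. If
$a=0$, the coefficients of $S$ are differential polynomials in $v_x$. For
constant $v_x$ one has $S^5=(D^2-bv_xD^{-1})^{5/2}$, so
$\rho_5=\frac{15}8b^2v_x^2+\mathrm{const}\cdot v_{xxxx}$, and
\begin{equation}\label{eq:G0}
  G_3=0,\qquad G_5=-\tfrac34b^2v_{xx}\qquad(a=0).
\end{equation}
In particular, $DG_5\neq0$ in all cases.

\section{Recursion operators}

\begin{proposition}\label{prop:key}
  Let $P=XD_y^n+\dots\in\cP$ with $X\neq0$, and suppose that
  $\deg\nabla(P)<n$. Then $n=0$ and $X=\sum_{i\leq N}c_iS^i$, where $c_i\in\cZ$
  and
  \begin{equation}\label{eq:c}
    i\,(a-2b)\,c_i=0,\qquad (c_i)_t+(c_{i-2})_y=0\qquad\text{for all }i.
  \end{equation}
\end{proposition}

\begin{proof}
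  By~\eqref{eq:top} and Lemma~\ref{lem:schur}, $X=\sum c_iS^i$ with
  $c_i\in\cZ$, and
  \[
    X_t+S^2X_y-nX(S^2)_y=[B,X]+[R,Y].
  \]
  Multiply by $S^j$ on the left and take residues. The right-hand side becomes a
  sum of commutators, since $S^j$ commutes with $X$ and $R$.
  By~\eqref{eq:trace},
  \[
    \sum_i\bigl((c_i)_t+(c_{i-2})_y\bigr)\rho_{i+j}
    +\sum_ic_i\bigl(i\,G_{i+j}v_t+(i-2n)G_{i+j+2}v_y\bigr)\equiv0,
  \]
  and both sums are finite. Substitute $v_t=K(u_y)$, $v_y=D(u_y)$ and integrate
  by parts; the adjoint of $K$ is $K^*=D^3-avD+(b-a)v_x$. Lemma~\ref{lem:exact}
  gives
  \begin{gather}
    \sum_ic_i\bigl(i\,K^*G_{i+j}-(i-2n)DG_{i+j+2}\bigr)\in\cZ\cdot v_x,
    \label{eq:k1}\\
    \sum_i(i+j)\bigl((c_i)_t+(c_{i-2})_y\bigr)DG_{i+j}=0.\label{eq:k2}
  \end{gather}
  In each sum different terms have different weights. Taking $j=5-i$
  in~\eqref{eq:k2}, we obtain the second relation in~\eqref{eq:c}.

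  Fix $i$ such that $c_i$ is not identically zero. The $i$th term
  in~\eqref{eq:k1} has weight $i+j+2$, while $v_x$ has weight $3$. Since $j$ is
  arbitrary,
  \begin{equation}\label{eq:k3}
    i\,K^*G_l=(i-2n)\,DG_{l+2}\qquad\text{for all }l\geq2.
  \end{equation}
  Let $a\neq0$. By~\eqref{eq:G}, the coefficient of $vv_x$ for $l=3$ and that of
  $v^2v_x$ for $l=5$ give
  \[
    2i(2a-b)=3a(i-2n),\qquad 2i(3a-b)=5a(i-2n).
  \]
  Equivalently, $i(a-2b)+6na=i(a-2b)+10na=0$. So $n=0$ and $i(a-2b)=0$.

  Let $a=0$. By~\eqref{eq:G0}, the case $l=3$ gives $i=2n$. The case $l=5$ then
  reads $i\,K^*G_5=0$, whence $i=n=0$.
\end{proof}

For \textsc{CBS}, $R$ is the recursion operator of the potential KdV equation.
Its hereditary property~\cite{Fuchs} is expressed by the identity
\begin{equation}\label{eq:H}
  K(\phi_x\psi-\phi\psi_x)
  =2K(\phi)\psi_x+K(\phi)_x\psi-2K(\psi)\phi_x-K(\psi)_x\phi .
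\end{equation}
It holds in any commutative differential algebra: both sides equal
\[
  \phi\psi_{xxxx}+2\phi_x\psi_{xxx}-2\phi_{xxx}\psi_x-\phi_{xxxx}\psi
  +4v(\phi_{xx}\psi-\phi\psi_{xx})+2v_x(\phi_x\psi-\phi\psi_x).
\]
For a smooth function $A=A(t)$, put
\[
  T=t+yR^{-1},\qquad A(T)=\sum_{j\geq0}\frac{y^j}{j!}A^{(j)}(t)R^{-j}.
\]

\begin{theorem}\label{thm:ro}
  If $a\neq2b$, the formal recursion operators of~\eqref{eq:main} are the
  constants. The formal recursion operators of \textsc{CBS} are exactly the
  series
  \begin{equation}\label{eq:ro}
    \sum_{i\leq N}S^iA_i(T),
  \end{equation}
  where $N\in\mathbb{Z}$ and the $A_i$ are arbitrary smooth functions. In
  particular, they form a commutative algebra.
\end{theorem}

\begin{proof}
  Let $a=4$, $b=2$, and $w=u_y$. We have
  \[
    D\circ\nabla(R)=K_t-K\circ(R_y-B)-D\circ B\circ R,
  \]
  where $K_t=4K(w)D+2K(w)_x$, $R_y-B=2(w_x-wD)$, and
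  $D\circ B\circ R=(2wD+4w_x)\circ K$. This operator vanishes by~\eqref{eq:H}
  with $\phi=w$. So $\nabla(R)=0$. Then $\nabla(S)\in\Psi$ satisfies
  $S\nabla(S)+\nabla(S)S=0$, and inspection of the leading coefficient gives
  $\nabla(S)=0$. For $c\in\cZ$ one has $\nabla(c)=c_t+c_yS^2$. Therefore
  $\sum c_iS^i$ is a recursion operator if and only if $(c_i)_t+(c_{i-2})_y=0$
  for all $i$. The series~\eqref{eq:ro} satisfy these relations. Conversely,
  the relations imply that the leading coefficient $c_N$ depends on $t$ only.
  Subtracting $S^Nc_N(T)$ and repeating, we arrive at~\eqref{eq:ro}.

  Now let $a$, $b$ be arbitrary and let $P\neq0$ be a formal recursion operator.
  By Proposition~\ref{prop:key}, $\deg P=0$, and its leading coefficient $X$
  satisfies~\eqref{eq:c}. If $a\neq2b$, this says that $X=c_0$ with
  $(c_0)_t=(c_0)_y=0$. If $a=2b$, it says that $X$ is of the form~\eqref{eq:ro}.
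  In both cases $P-X$ is a recursion operator of negative degree, so it is zero
  by the same proposition.
\end{proof}

\begin{remark}\label{rem:KM}
  The $x$-parts of the systems that define the operators of~\cite{KM} give
  \[
    \mathcal{R}_\mu=(1-\mu t)R-\mu y=R(1-\mu T),\qquad
    \mathcal{Q}_\lambda=(R-\lambda)^{-1}(tR+y)=(R-\lambda)^{-1}RT.
  \]
  So both families are of the form~\eqref{eq:ro}.\hfill$\diamond$
\end{remark}

\section{Higher symmetries and conservation laws}

Put $\chi_0=\frac12$ and $\chi_1=v$; these are symmetries for all $a$, $b$. For
\textsc{CBS} they begin the classical sequence of differential polynomials
$\chi_k$ in $v$, of weight $2k$, such that (see~\cite{GD})
\[
  D\chi_{k+1}=K\chi_k,\qquad \chi_k=\frac{\delta H_k}{\delta v},\qquad
  \frac{\partial\chi_k}{\partial v}=(4k-2)\chi_{k-1},\qquad
  \{\chi_j,\chi_k\}=0 .
\]
Here $H_k=\chi_{k+1}/(4k+2)$ and $\chi_{-1}=0$. For $k\geq1$ the linear part of
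$\chi_k$ is $(-1)^{k-1}u_{2k-1}$, and our $\chi_k$ is, up to sign, the symmetry
$\chi_{2k-1}$ of~\cite{KM}. Since $K^*=-K$, on the jet space we have
\begin{equation}\label{eq:div}
  \chi_kF\equiv D_tH_k+u_yK\chi_k\equiv D_tH_k-D_yH_{k+1}.
\end{equation}
The function $F$ is the Euler--Lagrange expression of
$u_x^2u_y+\frac12(u_{xx}u_{xy}-u_xu_t)$. So, by the Noether theorem, all the
$\chi_k$ are symmetries of \textsc{CBS}.

For $n\geq0$ and $A=A(t)$, put
\[
  \Phi_n(A)=\sum_{j=0}^n\frac{y^j}{j!}A^{(j)}(t)\,\chi_{n-j},
\]
and let $\mathfrak{h}$ be the span of all these functions. Let $\mathfrak{p}$ be
the six-dimensional space of functions
\begin{gather*}
  \theta=\alpha u_y+\beta u_t+\kappa\,(xu_x+u)+\tfrac14\alpha_tx,\qquad
  \kappa=\tfrac12(\beta_t-\alpha_y),\\
  \alpha=\alpha_0+\alpha_1t+\alpha_2y+\gamma ty,\qquad
  \beta=\beta_0+\beta_1t+\gamma t^2,\qquad
  \alpha_i,\beta_i,\gamma\in\mathbb{R}.
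\end{gather*}
It is spanned by the point symmetries $\psi_1,\dots,\psi_6$ of~\cite{KM}.

\begin{theorem}\label{thm:sym}
  For \textsc{CBS}, $\sym(\cE)=\mathfrak{p}\oplus\mathfrak{h}$ as a vector space.
  For $a\neq2b$, $\sym(\cE)$ is spanned by the point symmetries
  \[
    u_t,\qquad u_y,\qquad tu_t+yu_y,\qquad xu_x+u-2yu_y,\qquad atu_y+x,
  \]
  together with $bA(t)u_x+yA'(t)$ and $A(t)$ if $b\neq0$, or with $u_x$ and
  $C(y,t)$ if $b=0$. Here $A$ and $C$ are arbitrary smooth functions.
\end{theorem}

\begin{proof}
  Let $\ell(\phi)=0$. We repeatedly use the formula
  \begin{equation}\label{eq:cpsi}
    \ell(c\psi)=c\,\ell(\psi)+c_tD\psi-c_yK\psi,\qquad c\in\cZ.
  \end{equation}

  \textbf{Step~1: the bound on the degree.} By~\eqref{eq:lin},
  $\nabla(\hat\phi)=\cL'[\phi]$ has degree at most~$1$. Hence
  Proposition~\ref{prop:key} excludes $\deg\hat\phi\geq2$. So
  $\hat\phi=P_1D_y+P_0$, and $[R,P_1]=0$ by~\eqref{eq:top}.

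  \smallskip
  \textbf{Step~2: $P_1=\alpha+\beta R$ with $\alpha,\beta\in\cZ$.} Write
  $P_1=M+cR$ as in Lemma~\ref{lem:hat}, with $c=0$ if $a=b$. If $a\neq b$, then
  the coefficient of the coordinate $u_{tt}$ in $\ell(\phi)$ is
  $D(\partial\phi/\partial u_t)=Dc$, because $D(u_{tt})=D_tK(u_y)$ does not
  contain $u_{tt}$. So $c\in\cZ$ in both cases, and the differential operator
  $M$ commutes with $R$.

  By Lemma~\ref{lem:schur}, $M=f(S)$ for a series $f$ over $\cZ$. The
  $u$-independent part of $M$ is $f(D)$, so $f$ is a polynomial.
  By~\eqref{eq:symb},
  \[
    (p+\xi)(p+2\xi)\,Q(p,\xi)=(a\xi+bp)\bigl(f(\xi)-f(p+\xi)\bigr),
  \]
  where $Q$ is a polynomial. If $a\neq b$, put $p=-\xi$. This gives
  $f(\xi)=f(0)$, i.e., $M\in\cZ$, as required.

  If $a=b$, put $p=-2\xi$. This shows that $f$ is even, so
  $P_1=\sum_{j=0}^dc_jR^j$ with $c_j\in\cZ$, where now $R=-D^2+av$. We must show
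  that $c_d=0$ if $d\geq2$. Put $w=u_y$ and $w_i=D^iw$. By Lemma~\ref{lem:hat},
  $\phi-\sum c_jR^j(w)\in\cF_0$. Further, $\ell=D\circ\ell_0$ with
  $\ell_0=D_t-RD_y-awD$, so $\ell_0(\phi)\in\cZ$. Using $v_t=DR(w)$, we find
  \[
    \ell_0(w)=I_y,\qquad [\ell_0,R]=a\,(w_2D-w_1D^2).
  \]
  The operator $\ell_0$ takes elements of $\cF_0$ to functions affine in the
  $w_i$. Therefore the part of $\ell_0(\phi)$ quadratic in the $w_i$ is
  $\sum_jc_j[\ell_0,R^j](w)$, and it must vanish. By weight, the monomial
  $w_1w_{2d}$ can come only from $j=d$. At $v=v_x=\dots=0$ this term equals
  \[
    (-1)^{d-1}a\,c_d\sum_{i=0}^{d-1}
    D^{2(d-1-i)}\bigl(w_2w_{2i+1}-w_1w_{2i+2}\bigr).
  \]
  The summand with $i=0$ is zero, and each of the others contains $w_1w_{2d}$
  with coefficient $-1$. Thus $(d-1)c_d=0$.

  \smallskip
  \textbf{Step~3: $\beta_y=0$.} By Step~2 and Lemma~\ref{lem:hat},
  $\phi=\alpha u_y+\beta u_t+\phi_0$ with $\phi_0\in\cF_0$. By~\eqref{eq:cpsi},
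  \[
    \ell(\phi_0)+\alpha_tv_y+(\beta_t-\alpha_y)K(u_y)-\beta_yK(u_t)=0 .
  \]
  Apply the map $f\mapsto\hat f$ and take the coefficient of $D_y$.
  By~\eqref{eq:lin},
  \begin{equation}\label{eq:phi0}
    R'[\phi_0]+[R,\hat\phi_0]=\alpha_t+(\beta_t-\alpha_y)R-\beta_yR^2 .
  \end{equation}
  Put $m=3$ if $a\neq0$ and $m=5$ if $a=0$. By~\eqref{eq:G} and~\eqref{eq:G0},
  $G_{m-2}$ is constant and $DG_m\neq0$. Multiply~\eqref{eq:phi0} by $S^{m-4}$
  and take residues. By~\eqref{eq:trace}, the left-hand side gives
  $-2G_{m-2}D\phi_0\equiv0$. Hence
  \[
    \alpha_t\rho_{m-4}-(\beta_t-\alpha_y)\rho_{m-2}-\beta_y\rho_m\equiv0 .
  \]
  Lemma~\ref{lem:exact} and separation of weights give $\beta_yDG_m=0$, so
  $\beta_y=0$.

  \smallskip
  \textbf{Step~4: solution of~\eqref{eq:phi0}.} The scaling $2tu_t+xu_x+u$ is a
  symmetry. Therefore $xu_x+u$ solves~\eqref{eq:phi0} with right-hand side $2R$.
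  Put $\kappa=\frac12(\beta_t-\alpha_y)$ and $\phi_1=\phi_0-\kappa(xu_x+u)$.
  Then
  \begin{equation}\label{eq:phi1}
    R'[\phi_1]+[R,\hat\phi_1]=\alpha_t .
  \end{equation}
  The order of $R'[\phi_1]$ is at most $0$. By Lemma~\ref{lem:schur},
  $\hat\phi_1=f(S)_+$ for a new polynomial $f$ over $\cZ$. So all the
  derivatives $\partial\phi_1/\partial u_i$ are polynomials in the $u_j$ over
  $\cZ$. Hence $\phi_1=\eta+\phi_2$, where $\eta$ does not depend on the $u_i$
  and $\phi_2$ is a polynomial over $\cZ$ without constant term. Note that
  $\phi_2$ is uniquely determined by $f$ and has the linear part $f(D)u$.

  The $u$-independent part of~\eqref{eq:phi1} is
  $a\eta_x+(b-a)D^{-1}\circ\eta_{xx}=\alpha_t$. As $(a,b)\neq(0,0)$, it gives
  $\eta=hx+c_0\chi_0$ with $h,c_0\in\cZ$ and $ah=\alpha_t$. Thus $\phi_2$
  solves~\eqref{eq:phi1} with zero right-hand side. By~\eqref{eq:symb}, the
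  linear part of this equation is
  \begin{equation}\label{eq:Q}
    (p+\xi)(p+2\xi)\,Q(p,\xi)=(a\xi+bp)\,\Delta,\qquad
    \Delta=f(p)+f(\xi)-f(p+\xi).
  \end{equation}
  Here $Q$ is the symbol of the linearization of the quadratic part of $\phi_2$,
  so it is a \emph{symmetric} polynomial. Interchanging $p$ and $\xi$
  in~\eqref{eq:Q} and eliminating $Q$, we get
  \[
    (a-2b)(\xi^2-p^2)\,\Delta=0 .
  \]
  If $a\neq2b$, then $\Delta=0$, so $f=c_1\xi$ and $\phi_2=c_1\chi_1$. If
  $a=2b$, put $p=-\xi$ in~\eqref{eq:Q}. This gives $f(\xi)+f(-\xi)=f(0)$, so $f$
  is odd. Each $\chi_k$, $k\geq1$, is a symmetry and hence solves the
  homogeneous equation, with $f=(-1)^{k-1}\xi^{2k-1}$. Therefore
  $\phi_2=\sum_{k\geq1}c_k\chi_k$ with $c_k\in\cZ$.

  \smallskip
  \textbf{Step~5: the remaining conditions.} We have shown that
  \begin{gather}
    \phi=\alpha u_y+\beta u_t+\kappa(xu_x+u)+hx+\sum_{k\geq0}c_k\chi_k,
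    \notag\\
    \beta_y=0,\qquad 2\kappa=\beta_t-\alpha_y,\qquad ah=\alpha_t,
    \label{eq:rel1}
  \end{gather}
  where all coefficients lie in $\cZ$, and $k\leq1$ if $a\neq2b$. Note that
  $\ell(x)=-av_y$ and $\ell(xu_x+u)=-2K(u_y)$. So for any function of this form,
  \eqref{eq:cpsi} and~\eqref{eq:rel1} give
  \begin{multline*}
    \ell(\phi)=h_t+\kappa_t(xv_x+2v)-h_y(bxv_x+av)-\kappa_yK(xv+u)\\
    +\sum_k\bigl((c_k)_tD\chi_k-(c_k)_yK\chi_k\bigr).
  \end{multline*}
  The terms of the first line have weights $0$, $2$, $2$, $4$, and those of the
  second have odd weights. Thus $\ell(\phi)=0$ if and only if the last sum
  vanishes and
  \begin{equation}\label{eq:rel2}
    h_t=\kappa_y=0,\qquad 2\kappa_t=ah_y,\qquad \kappa_t=bh_y .
  \end{equation}

  Let $a\neq2b$. Then $h$ and $\kappa$ are constants, and~\eqref{eq:rel1} gives
  $\beta=\beta_0+\beta_1t$, $\alpha=\alpha_0+aht+(\beta_1-2\kappa)y$. The
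  vanishing of the sum means $(c_1)_y=0$ and $2(c_1)_t=b(c_0)_y$. This is the
  stated list.

  Let $a=4$, $b=2$. Then~\eqref{eq:rel1} and~\eqref{eq:rel2} reduce to
  $\beta_y=\alpha_{tt}=\alpha_{yy}=0$ and $\beta_{tt}=2\alpha_{yt}$, which define
  $\mathfrak{p}$. The vanishing of the sum means $(c_k)_t=(c_{k-1})_y$ for all
  $k\geq1$. The last nonzero coefficient $c_n$ then depends on $t$ only.
  Subtracting $\Phi_n(c_n)$ and using induction, we see that the solutions form
  $\mathfrak{h}$.
\end{proof}

\begin{proposition}\label{prop:lie}
  For \textsc{CBS}, $\mathfrak{h}$ is an Abelian ideal, and $\mathfrak{p}$ is a
  subalgebra isomorphic to $\mathfrak{gl}_2\ltimes\mathbb{R}^2$. With
  $\Phi_{-1}=0$ and $\bar\alpha=\alpha_0+\alpha_1t$,
  \[
    \{\theta,\Phi_n(A)\}=\Phi_n\bigl((2n-1)\kappa A-\beta A'\bigr)
    +\Phi_{n-1}\bigl((n-\tfrac12)\alpha_1A-\bar\alpha A'\bigr).
  \]
\end{proposition}

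\begin{proof}
  The $\chi_k$ commute and contain only $x$-derivatives, so
  $\{c\chi_j,\tilde c\chi_k\}=0$ for all $c,\tilde c\in\cZ$. Hence $\mathfrak{h}$
  is Abelian.

  The involution $(x,u)\mapsto(-x,-u)$ preserves the equation. It acts as $1$ on
  $\mathfrak{p}$ and as $-1$ on $\mathfrak{h}$, so $\mathfrak{p}$ is a subalgebra
  and $\{\mathfrak{p},\mathfrak{h}\}\subset\mathfrak{h}$. Projection to the
  $(t,y)$-plane identifies $\mathfrak{p}$ with the algebra of fields
  $\beta\partial_t+\alpha\partial_y$. This is the stabilizer of a point in the
  projective algebra $\mathfrak{sl}_3$, i.e.,
  $\mathfrak{gl}_2\ltimes\mathbb{R}^2$.

  The homogeneity of $\chi_k$ and the formula for $\partial\chi_k/\partial v$
  give
  \[
    \{\theta,c\chi_k\}=\bigl((2k-1)\kappa c-\alpha c_y-\beta c_t\bigr)\chi_k
    +(k-\tfrac12)\alpha_tc\,\chi_{k-1}.
  \]
  An element $\sum\Phi_n(A_n)$ of $\mathfrak{h}$ is determined by its value
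  $\sum A_n\chi_n$ at $y=0$. Setting $y=0$, we obtain the stated formula.
\end{proof}

By a conservation law we mean a closed horizontal $2$-form on $\cE$ modulo
exact ones.

\begin{proposition}\label{prop:cl}
  Passing to the generating function identifies the space of local conservation
  laws of \textsc{CBS} with $\mathfrak{p}_0\oplus\mathfrak{h}$, where
  $\mathfrak{p}_0\subset\mathfrak{p}$ is given by $\beta_1=2\alpha_2$. The law
  that corresponds to $\sum c_k\chi_k\in\mathfrak{h}$ has the density
  $\sum c_kH_k$ and the $y$-flux $-\sum c_kH_{k+1}$.
\end{proposition}

\begin{proof}
  A linear change of independent variables brings the equation to the
  Cauchy--Kovalevskaya form. For such equations a conservation law is trivial if
  and only if its generating function vanishes on $\cE$, see
  \cite[Theorem~4.26]{Olver}. Since the equation is Lagrangian, generating
  functions are symmetries. It remains to see which symmetries occur.

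  The statement on $\mathfrak{h}$ follows from~\eqref{eq:div}, the relations
  $(c_k)_t=(c_{k-1})_y$, and $H_0\equiv0$. Let $\theta\in\mathfrak{p}$. On the
  jet space,
  \[
    \Ev_\theta(F)=(\alpha D_y+\beta D_t+\kappa xD+\beta_t+2\kappa)F,\qquad
    \ell_\theta^*(F)=-(\alpha D_y+\beta D_t+\kappa xD+\alpha_y+\beta_t)F,
  \]
  where $\ell_\theta$ is the linearization of $\theta$. So the full Euler
  operator $\mathsf{E}$ gives $\mathsf{E}(\theta F)=\varepsilon F$ with
  $\varepsilon=\beta_1-2\alpha_2$. If $\varepsilon=0$, then $\theta F$ is a
  divergence. Conversely, suppose that $(\theta+\square F)F$ is a divergence for
  some operator $\square$ in total derivatives. Linearizing the identity
  $\varepsilon F+\mathsf{E}(F\,\square F)=0$ on $\cE$, we get
  \[
    \varepsilon\ell+\ell\circ(\square+\square^*)\circ\ell=0 .
  \]
  The second term is either zero or of order at least $8$, while $\ell$ has
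  order $4$. Hence $\varepsilon=0$.
\end{proof}

\section{Nijenhuis brackets}

In this section we deal with \textsc{CBS}. To define the bracket of the
operators~\eqref{eq:ro} we need a space on which all of them act. We use the
symbolic representation, cf.~\cite{MN,Wang}.

Take $u$ and two auxiliary dependent variables $q$, $\bar q$. Replace a
non-constant monomial in their $x$-derivatives of orders $i_1,\dots,i_n$ by
$\xi_1^{i_1}\cdots\xi_n^{i_n}$, symmetrized over factors of the same kind. The
\emph{type} of a symbol is the number of factors of each kind. Let $\cV$ consist
of formal sums of such symbols, where homogeneous rational functions are allowed
in place of polynomials. The coefficients lie in $\cZ=C^\infty(y,t)$, and for
each type the degrees of homogeneity are bounded above.

The usual rules for symbols apply in $\cV$. The product is the symmetrized
product. The derivation $D$ is multiplication by $\xi_1+\dots+\xi_n$, so it is
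invertible. The derivation $\Ev_\phi$ replaces each factor $u$ in turn by
$\phi$, and its variable by the sum of the variables of $\phi$. Such a
substitution never annihilates a denominator. Thus the Jacobi bracket is defined
on $\cV$, and it is $\cZ$-bilinear.

The part $S_k$ of $S$ of degree $k$ in $u$ has a rational symbol in
$p_1,\dots,p_k,\xi$. Indeed, $S_0=D$, and the equation $S^2=-R$ expresses the
symbol of $S_k$, multiplied by $2\xi+p_1+\dots+p_k$, through those of $R$ and
$S_1,\dots,S_{k-1}$. In the same way, $SS^{-1}=1$ shows that $S^{-1}$ has
rational symbols. The part of $S^i$ of degree $k$ in $u$ has a symbol
homogeneous of degree $i-k$. Hence every series $\sum_{i\leq N}c_iS^i$,
$c_i\in\cZ$, acts on $\cV$, and this action respects composition. The Nijenhuis
bracket is given by the standard formula
\begin{multline*}
  \ldb X,Y\rdb(\phi,\psi)=\{X\phi,Y\psi\}+\{Y\phi,X\psi\}
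  -X\bigl(\{Y\phi,\psi\}+\{\phi,Y\psi\}\bigr)\\
  -Y\bigl(\{X\phi,\psi\}+\{\phi,X\psi\}\bigr)+(XY+YX)\{\phi,\psi\}.
\end{multline*}

\begin{theorem}\label{thm:nij}
  For any two formal recursion operators $X$, $Y$ of \textsc{CBS},
  $\ldb X,Y\rdb=0$. In particular, for all values of the parameters,
  \[
    \ldb\mathcal{R}_\mu,\mathcal{R}_{\mu'}\rdb=
    \ldb\mathcal{R}_\mu,\mathcal{Q}_\lambda\rdb=
    \ldb\mathcal{Q}_\lambda,\mathcal{Q}_{\lambda'}\rdb=0 .
  \]
\end{theorem}

\begin{proof}
  Put $N_X=\frac12\ldb X,X\rdb$. Since
  $\Ev_\phi(X\psi)=X'[\phi]\psi+X\Ev_\phi(\psi)$,
  \begin{equation}\label{eq:tors}
    N_X(\phi,\psi)=X'[X\phi]\psi-X'[X\psi]\phi
    -X\bigl(X'[\phi]\psi-X'[\psi]\phi\bigr).
  \end{equation}
  Thus $N_X(\phi,\psi)$ is obtained from $N_X(q,\bar q)$ by substituting $\phi$
  and $\psi$ for $q$ and $\bar q$.

  \smallskip
  \textbf{Step~1: $N_R=0$.} We have
  $R'[\phi]\psi-R'[\psi]\phi=2(\phi_x\psi-\phi\psi_x)$. By~\eqref{eq:tors},
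  $\frac12DN_R(\phi,\psi)$ is the difference of the two sides of~\eqref{eq:H},
  so it is zero. Since $D$ is invertible, $N_R=0$.

  \smallskip
  \textbf{Step~2: $N_S=0$.} Following Bogoyavlenskij~\cite{Bog2}, consider three
  commuting invertible operators on bilinear maps $\omega$:
  \[
    z_0\omega=S\circ\omega,\qquad z_1\omega=\omega(S\,\cdot,\cdot),\qquad
    z_2\omega=\omega(\cdot,S\,\cdot).
  \]
  The definition of the bracket gives
  \begin{equation}\label{eq:z}
    \ldb S^i,S^j\rdb=\bigl((z_0^i-z_1^i)(z_0^j-z_2^j)
    +(z_0^j-z_1^j)(z_0^i-z_2^i)\bigr)\{\cdot,\cdot\}.
  \end{equation}
  In particular, $N_S=(z_0-z_1)(z_0-z_2)\{\cdot,\cdot\}$ and
  $N_R=(z_0+z_1)(z_0+z_2)N_S$.

  Suppose that $N_S(q,\bar q)\neq0$. Let $\nu(p_1,\dots,p_k;\xi,\zeta)$ be its
  nonzero component of least degree in $u$, where $\xi$ and $\zeta$ correspond to
  $q$ and $\bar q$. Since $S_0=D$, the component of $N_R(q,\bar q)$ of the same
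  degree is
  \[
    (2\xi+\zeta+p_1+\dots+p_k)(\xi+2\zeta+p_1+\dots+p_k)\,\nu\neq0 .
  \]
  This contradicts Step~1.

  \smallskip
  \textbf{Step~3: the general case.} For all $i,j\in\mathbb{Z}$, the Laurent
  polynomial in~\eqref{eq:z} is divisible by $(z_0-z_1)(z_0-z_2)$. So
  $\ldb S^i,S^j\rdb=0$ by Step~2. By Theorem~\ref{thm:ro}, $X=\sum c_iS^i$ and
  $Y=\sum\tilde c_jS^j$ with coefficients in $\cZ$. The bracket is
  $\cZ$-bilinear, and only finitely many pairs $(i,j)$ contribute to a component
  of given type and degree. Hence
  $\ldb X,Y\rdb=\sum c_i\tilde c_j\ldb S^i,S^j\rdb=0$. The last statement
  follows from Remark~\ref{rem:KM}.
\end{proof}

\begin{remark}
  The first of the three displayed equalities is the theorem of~\cite{KM}. There
  $D^{-1}$ is realized by a covering over the tangent equation, and here by
  division of symbols. The latter realization treats all the
  operators~\eqref{eq:ro} at once.\hfill$\diamond$
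\end{remark}

\section{Concluding remarks}

The \textsc{CBS} equation is a nonlinear 3D equation with an infinite hierarchy
of higher local symmetries, and Theorem~\ref{thm:sym} shows how far this
phenomenon goes. Modulo point symmetries, every local symmetry is a combination
of potential KdV flows in the variable $x$, with coefficients depending on $y$
and $t$. None is of higher order in $y$ or $t$. Within the
family~\eqref{eq:main}, a single non-point symmetry, or a single non-constant
formal recursion operator, forces $a=2b$. So the symmetry test selects the same
equation as the Painlev\'e test~\cite{CM}.

Our classification concerns local symmetries and recursion operators with local
coefficients. It does not cover nonlocal symmetries, or B\"acklund
auto-transformations of the tangent equation that have no expansion in $\cP$. We
also have not addressed the Hamiltonian property of the recursion operators,
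which was conjectured in~\cite{KM}.

\end{document}
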